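# Branching transitive closure by spanning vectors: a short proof of the Fülöp–Vogler theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fülöp and Vogler proved that, over every commutative semiring, weighted tree automata have the same expressive power as restricted weighted MSO, as branching transitive closures of step formulas, and as sentences ∃X∀x θ with θ a step formula. We give a short proof of the full theorem. Its main step replaces their unambiguous encoding of states by an arbitrary choice of coefficients over a spanning family of vectors. The only result we use without proof is the classical translation of unweighted MSO into tree automata. As a supplement, we remove modulo counting from the ∃X∀x normal form.

## 1. Previous work and what is new

Droste and Gastin [5] characterized weighted word automata by a restricted weighted MSO logic, and Droste and Vogler [6] extended this to trees. For words, Bollig, Gastin, Monmege and Zeitoun [2] added characterizations by transitive closure and by ∃X∀x sentences. They used Thomas's idea [11] of representing a state by a position modulo the number of states.

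Fülöp and Vogler [7] proved the tree version, Theorem 1 below. Theirs is the only proof of it that I know. They name two difficulties that trees create:

1. The tree must be cut into slices that have room to encode every state.
2. Each state must have exactly one representative in a slice, so that nothing is counted twice.

**The main new point is that neither step is necessary.** The closure operator already divides a tree into blocks of $n$ levels. We attach a vector to each node, so that the vectors in a block span everything the block can output. A block with another block below it has room for all $n$ unit vectors. Any other block has only one possible output, so one vector suffices. The closure then computes coefficients that express the automaton's value in terms of these vectors. Repeated vectors do no harm, because any valid coefficients will do.

| Implication | Proof in [7] | Proof here |
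|---|---|---|
| automata to closure | normalized automata, slices, cut positions, leftmost paths; six lemmas | one linear identity and one induction (§4) |
| closure to ∃X∀x | syntactic unfoldings, matched with enumerated sets; six lemmas | removing the root of a set of nodes (§3) |
| restricted MSO to automata | closure lemmas quoted from [6] | a direct proof (§5) |

Several ingredients are known. The multilinear view of tree automata is due to Berstel and Reutenauer [1], and numbering by depth modulo $n$ comes from [11, 2]. Quantifying over the set of visited nodes is the idea of [2, 7]; in §3 only the verification is simpler. The normal form in §5 comes from Courcelle, Makowsky and Rotics [3], and Labai and Makowsky [8] applied it to weighted logic on words.

## 2. Definitions and statement

Fix a commutative semiring $S$ and a finite ranked alphabet $\Sigma$ of maximal rank $d$. We assume $0\ne1$, since otherwise everything is trivial. The nodes of a tree $t\in T_\Sigma$ are words over $\{1,\dots,d\}$. The root is $\varepsilon$, the depth of $v$ is $|v|$, and $|t|$ is the number of nodes. Empty products equal $1$, and $a^0=1$ for every $a\in S$.

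**Automata.** A weighted tree automaton has a finite nonempty state set $Q$, final states $F\subseteq Q$, and weights $\delta(q_1\dots q_k,\sigma,q)\in S$ for each letter $\sigma$ of rank $k$. On $V=S^Q$ define

$$\mu_\sigma(a_1,\dots,a_k)_q=\sum_{q_1,\dots,q_k}\delta(q_1\dots q_k,\sigma,q)\prod_{i=1}^k(a_i)_{q_i},\qquad \lambda(a)=\sum_{q\in F}a_q .$$

The map $\lambda$ is linear, and each $\mu_\sigma$ is multilinear because $S$ is commutative. Put $h(\sigma(t_1,\dots,t_k))=\mu_\sigma(h(t_1),\dots,h(t_k))$. A function $T_\Sigma\to S$ is *recognizable* if it equals $\lambda\circ h$ for some automaton.

**Formulas.** Weighted formulas are built from constants in $S$ and the $0/1$-valued atoms $\mathrm{label}_\sigma(x)$, $\mathrm{edge}_i(x,y)$, $x\le y$ (prefix order) and $x\in X$. The symbols $\vee$ and $\exists$ denote sums, while $\wedge$ and $\forall$ denote products. The value of $\neg\varphi$ is $1$ if $\varphi$ has value $0$, and is $0$ otherwise. We identify a formula with the function it defines, and usually suppress the tree.

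- BMSO uses only $0$, $1$, atoms, $\neg$, $\wedge$ and $\forall$. This is ordinary MSO with truth values $0$ and $1$.
- BFO is the part of BMSO without set quantifiers. Free set variables are allowed.
- BFO+mod adds atoms $|x|\equiv j\pmod n$ for $0\le j<n$. Such an atom abbreviates the BMSO formula "every set that contains $x$ and is closed under taking $n$-th ancestors contains a node of depth $j$".
- For each of these three logics $L$, the set $L_{\rm step}$ of *step formulas* is the closure of $L\cup S$ under $\neg,\vee,\wedge$.
- $\exists\forall(L_{\rm step})$ consists of the sentences $\exists X\forall x\,\theta(X,x)$ with $\theta\in L_{\rm step}$.
- RMSO is the closure under $\vee,\wedge,\exists x,\exists X$ of the constants, the atoms, and the formulas $\neg\psi$, $\forall x\,\psi$ and $\forall X\,\chi$, where $\psi\in\mathrm{BMSO}_{\rm step}$ and $\chi\in\mathrm{BMSO}$.

Conditions written in words have their ordinary Boolean meaning. In them, "or" and "for some" are to be expressed using $\neg,\wedge,\forall$.

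**Blocks.** Given $n\ge1$, delete the edge above each node whose depth is a positive multiple of $n$. The resulting components are the *blocks*. Each has a *top* node, called the base position in [7]. A block $K'$ is a *child* of $K$ if its top is a descendant of the top of $K$ at distance $n$. The children of a block are ordered from left to right.

Write $v\to w$ if the block of $w$ is a child of the block of $v$. A *move* is a tuple $(v,v_1,\dots,v_k)$, with $k\ge0$, such that $v\to v_i$ for all $i$ and the blocks of $v_1,\dots,v_k$ are distinct and in left-to-right order.

This is the progress condition of [7, §3]. (In the macro $\mathrm{sibl}_n$ printed there, the index $l$ should start at $0$, as that paper's examples with $n=1$ require.)

For a fixed word $w$, the relation $x=zw$ is first-order. The node $z$ is the top of the block of $x$ exactly when $|z|\equiv0\pmod n$ and $x=zw$ for one of the finitely many words $w$ of length less than $n$. The tops of the child blocks are the nodes $zw$ with $|w|=n$, ordered lexicographically. Hence "same block", $\to$, and "is a move" (for fixed $k$) are definable in BFO+mod.

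**Branching transitive closure.** A family $\Phi=(\varphi_k(x,y_1,\dots,y_k))_{0\le k\le m}$ is *$n$-progressing* if each $\varphi_k$ vanishes on all tuples that are not moves. Put $\varphi_k=0$ for $k>m$, write $\bar v=(v_1,\dots,v_k)$, and define

$$B^1(v)=\varphi_0(v),\qquad B^{l+1}(v)=\sum_{k\ge1}\sum_{\bar v}\varphi_k(v,\bar v)\sum_{\substack{l_1+\dots+l_k=l\\ l_i\ge1}}\ \prod_{i=1}^kB^{l_i}(v_i).$$

The *branching transitive closure* of $\Phi$ is $B(v)=\sum_{l=1}^{|t|}B^l(v)$. A function $r$ is *$\mathrm{BTC}(L_{\rm step})$-definable* if, for some $n$ and some $n$-progressing family in $L_{\rm step}$, we have $r(t)=B(\varepsilon)$ on every tree $t$.

**Theorem 1 (Fülöp–Vogler).** *For every $r:T_\Sigma\to S$, the following are equivalent.*

- (a) *$r$ is recognizable.*
- (b) *$r$ is $\mathrm{BTC}((\mathrm{BFO{+}mod})_{\rm step})$-definable.*
- (c) *$r$ is $\mathrm{BTC}(\mathrm{BMSO}_{\rm step})$-definable.*
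- (d) *$r$ is $\exists\forall((\mathrm{BFO{+}mod})_{\rm step})$-definable.*
- (e) *$r$ is $\exists\forall(\mathrm{BMSO}_{\rm step})$-definable.*
- (f) *$r$ is RMSO-definable.*

The implications (b)⇒(c) and (d)⇒(e)⇒(f) are inclusions of logics. It remains to prove (b)⇒(d), (c)⇒(e), (a)⇒(b) and (f)⇒(a).

The following standard observation (compare [2]) lets us describe step formulas by their values.

**Lemma 2.** *A function of a tree and finitely many variables is given by an $L_{\rm step}$ formula if and only if it takes finitely many values and, for each value $s$, the condition "the value is $s$" is definable in $L$.*

*Proof.* The value of a step formula is determined by the truth values of the finitely many $L$-formulas from which it is built. So it has finitely many values, and each condition is a Boolean combination of those formulas. Conversely, if $\alpha_s\in L$ defines the condition for $s$, then $\bigvee_s(s\wedge\alpha_s)$ defines the function. ∎

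## 3. From closure to one set quantifier

Fix an $n$-progressing family. A *selection rooted at $v$* is a set $X$ of nodes such that

- $v\in X$, and $X$ has at most one node in each block;
- for every $y\in X\setminus\{v\}$ there is an $x\in X$ with $x\to y$.

For $x\in X$, list the nodes $y\in X$ with $x\to y$ from left to right as $y_1,\dots,y_k$, and put $c(X,x)=\varphi_k(x,y_1,\dots,y_k)$. The *weight* of $X$ is $\prod_{x\in X}c(X,x)$.

**Lemma 3.** *$B(v)$ is the total weight of the selections rooted at $v$, and*

$$B(v)=\sum_{k\ge0}\sum_{\bar v}\varphi_k(v,\bar v)\prod_{i=1}^kB(v_i).\tag{1}$$

*Proof.* In a selection rooted at $v$, every other node has exactly one $\to$-predecessor, and this predecessor has smaller depth. So $(X,\to)$ is a tree with root $v$. Removing the root yields a move $(v,v_1,\dots,v_k)$ and selections $X_i$ rooted at $v_i$.

Conversely, take any move $(v,\bar v)$ and any selections $X_i$ rooted at $v_i$. Each $X_i$ lies in the subtree headed by the block of $v_i$, and these subtrees are disjoint. So $X=\{v\}\cup X_1\cup\dots\cup X_k$ is a selection rooted at $v$. The two operations are mutually inverse, and the weight of $X$ is $\varphi_k(v,\bar v)$ times the product of the weights of the $X_i$.

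By induction on $l$, it follows that $B^l(v)$ is the total weight of the selections of size $l$ rooted at $v$. No selection has more than $|t|$ nodes, which proves the first claim. The same decomposition, with sizes ignored, gives (1). ∎

**Proof of (b)⇒(d) and (c)⇒(e).** Let the family lie in $L_{\rm step}$, where $L$ is BFO+mod or BMSO. Define

$$\theta(X,x)=\begin{cases}0&\text{if $X$ is not a selection rooted at $\varepsilon$,}\\ 1&\text{if it is one and $x\notin X$,}\\ c(X,x)&\text{if it is one and $x\in X$.}\end{cases}$$

Lemma 3 gives $B(\varepsilon)=\sum_X\prod_x\theta(X,x)$, so we only need $\theta$ to be a step formula.

It takes finitely many values, and being a selection rooted at $\varepsilon$ is a BFO+mod condition. In the third case, $c(X,x)=s$ holds exactly when, for some $k\le d^n$, there is a move $(x,y_1,\dots,y_k)$ with

$$\{y\in X: x\to y\}=\{y_1,\dots,y_k\}\quad\text{and}\quad\varphi_k(x,y_1,\dots,y_k)=s.$$

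This condition is definable in $L$ by Lemma 2. The other direction of Lemma 2 now shows that $\theta$ is given by an $L_{\rm step}$ formula. ∎

## 4. From automata to closure

**Proof of (a)⇒(b).** Let $r=\lambda\circ h$ with $Q=\{0,\dots,n-1\}$, and use blocks of $n$ levels.

For a block $K$, let $h_K\in V$ be the value of $h$ on the subtree at the top of $K$. Let $K_1,\dots,K_k$ be all the children of $K$, in order. Composing the maps $\mu_\sigma$ inside $K$ gives a map $\mu_K:V^k\to V$ with

$$h_K=\mu_K(h_{K_1},\dots,h_{K_k}).$$

This map is multilinear, since each argument is used exactly once. For $k=0$ it is the constant $h_K$.

*Construction.* To each node $v\in K$ attach the vector

$$e_v=\begin{cases}h_K&\text{if $K$ has no children,}\\ \text{the unit vector with index $|v|\bmod n$}&\text{otherwise.}\end{cases}$$

Every value of $\mu_K$ is a linear combination of the vectors $e_v$ with $v\in K$. In the first case this is trivial. In the second, $K$ has a node on each of its $n$ levels, so all unit vectors occur.

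For each $\bar v\in K_1\times\dots\times K_k$ we can therefore choose scalars $\varphi_k(v,\bar v)$, one for each $v\in K$, such that

$$\sum_{v\in K}\varphi_k(v,\bar v)\,e_v=\mu_K(e_{v_1},\dots,e_{v_k})\qquad\text{if }\varepsilon\notin K.\tag{2}$$

In the root block we instead put

$$\varphi_k(v,\bar v)=\lambda\bigl(\mu_K(e_{v_1},\dots,e_{v_k})\bigr)\qquad\text{if }\varepsilon\in K.\tag{3}$$

All remaining values of $\varphi_0,\dots,\varphi_{d^n}$ are $0$. In particular, these functions vanish outside moves.

*Definability.* Let $u$ be the top of $K$. The *view* from $u$ records whether $u=\varepsilon$, which nodes $uw$ with $|w|\le2n$ exist, and their labels. There are finitely many views, each described by a first-order formula in $u$.

When nodes are named by their addresses relative to $u$, the view determines $\mu_K$ and all the vectors in (2) and (3). We therefore make the choices in (2) once for each view. Then $\varphi_k$ takes finitely many values. For $s\ne0$, the condition $\varphi_k(v,\bar v)=s$ is a finite disjunction of conditions

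> the top $u$ of the block of $v$ has a given view, and $v=uw$, $v_1=uw_1,\ \dots,\ v_k=uw_k$,

with fixed words $w,w_1,\dots,w_k$. The value is $0$ when none of the conditions for $s\neq 0$ holds. By Lemma 2, each $\varphi_k$ is a step formula over BFO+mod.

*Correctness.* Let $B$ be the closure of this family. We show, from the leaves upward, that every block $K$ other than the root block satisfies

$$h_K=\sum_{v\in K}B(v)\,e_v.\tag{4}$$

Let $K$ be any block whose children satisfy (4). By multilinearity,

$$h_K=\sum_{\bar v\in K_1\times\dots\times K_k}\Bigl(\prod_{i=1}^kB(v_i)\Bigr)\mu_K(e_{v_1},\dots,e_{v_k}).\tag{5}$$

This includes the case $k=0$, where the sum has one term. If $K$ is not the root block, substitute (2) into (5) and use (1):

$$h_K=\sum_{v\in K}\Bigl(\sum_{\bar v}\varphi_k(v,\bar v)\prod_{i=1}^kB(v_i)\Bigr)e_v=\sum_{v\in K}B(v)\,e_v .$$

This proves (4). If $K$ is the root block, apply $\lambda$ to (5) and use (3) and (1):

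$$r(t)=\sum_{\bar v}\varphi_k(\varepsilon,\bar v)\prod_{i=1}^kB(v_i)=B(\varepsilon).\qquad∎$$

## 5. From RMSO to automata

We use the classical theorem of Doner [4] and Thatcher and Wright [10]:

> For every ordinary MSO formula $\beta(X_1,\dots,X_p)$, there is a complete deterministic bottom-up finite tree automaton over $\Sigma\times\{0,1\}^p$ that accepts exactly the encodings of the tuples $(t,X_1,\dots,X_p)$ satisfying $\beta$.

**Proof of (f)⇒(a).** We first show that every RMSO formula $\varphi$ can be written as

$$\sum_{X_1,\dots,X_p\ \text{satisfying}\ \beta}a_1^{|X_1|}\cdots a_p^{|X_p|}.\tag{6}$$

Here $a_i\in S$, the $X_i$ range over sets of nodes, and $\beta$ is a BMSO condition on the $X_i$ and the free variables of $\varphi$. Call $a_i$ the *weight* of the variable $X_i$. The basic formulas are handled as follows.

- A constant $a$: use one variable $X_1$ of weight $a$ and the condition $X_1=\{\varepsilon\}$.
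- An atom, $\neg\psi$ or $\forall X\,\chi$: each is the indicator of a BMSO condition (by Lemma 2 for $\neg\psi$), so take $p=0$.
- $\forall x\,\psi$: let $a_1,\dots,a_p$ be the distinct values of $\psi$, and require $X_i=\{x:\psi=a_i\}$ for all $i$. This is a BMSO condition by Lemma 2.

Now suppose that $\varphi$ and $\varphi'$ have the form (6), with conditions $\beta,\beta'$ and disjoint lists $\bar X,\bar X'$ of fresh variables.

- $\varphi\wedge\varphi'$: use both lists and require both conditions.
- $\varphi\vee\varphi'$: use both lists and a new variable $Z$ of weight $1$. Require that either $Z=\emptyset$, $\beta$ holds and all of $\bar X'$ are empty, or $Z=\{\varepsilon\}$, $\beta'$ holds and all of $\bar X$ are empty.
- $\exists X\,\varphi$: add $X$ to the list with weight $1$.
- $\exists x\,\varphi$: add a new variable $Z$ of weight $1$, and replace $\beta$ by "$Z=\{x\}$ for some $x$ satisfying $\beta$".

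This proves the normal form. For a sentence in the form (6), take the deterministic automaton for $\beta$, with transition function $\Delta$. Keep its states and final states, and put

$$\delta(q_1\dots q_k,\sigma,q)=\sum_{\substack{b\in\{0,1\}^p\\ \Delta(q_1\dots q_k,(\sigma,b))=q}}a_1^{b_1}\cdots a_p^{b_p}.$$

A choice of $\bar X$ on $\sigma(t_1,\dots,t_k)$ consists of a vector $b$ at the root and independent choices on the $t_i$. By induction on $t$, the entry $h(t)_q$ is therefore the sum of $\prod_i a_i^{|X_i|}$ over those $\bar X$ on which the deterministic automaton reaches $q$. Summing over the final states gives (6). ∎

This completes the proof of Theorem 1.

## 6. Supplement: modulo counting is unnecessary in (d)

The following strengthening is not needed for Theorem 1 and is not stated in [7]. For related normal forms with one set quantifier, see [11, 2] for words and [9] for unweighted trees.

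**Proposition 4.** *Every recognizable $r:T_\Sigma\to S$ is $\exists\forall(\mathrm{BFO}_{\rm step})$-definable.*

*Proof.* Add unused states so that $n\ge13$. Sections 4 and 3 give $r=\exists X\forall x\,\theta(X,x)$, where all moduli in $\theta$ equal $n$, and $\theta$ vanishes unless $X$ is a selection. We superimpose on $X$ a periodic pattern from which depths modulo $n$ can be read.

Let $D=\{0,1,4,6\}\subseteq\mathbb Z_n$ and $P=\{v:|v|\bmod n\in D\}$. The twelve differences of distinct elements of $D$ are $\pm1,\dots,\pm6$, and they are distinct modulo $n$. So for distinct $j,j'\in\mathbb Z_n$, the sets $j-D$ and $j'-D$ share at most one element and differ in at least six places.

For a set $Y$ and a node $v$ with $|v|\ge n$, let $R(Y,v)$ be the set of $i\in\{0,\dots,n-1\}$ such that the $i$-th ancestor of $v$ lies in $Y$. Thus $R(P,v)=|v|-D$ in $\mathbb Z_n$. For $0\le j<n$, let $\gamma_j(Y,v)$ be the first-order condition

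> $|v|=j$, or else $|v|\ge n$ and $R(Y,v)$ differs from $j-D$ in at most two places.

Call $Y$ *good* if, for all $j$ and $v$, the condition $\gamma_j(Y,v)$ is equivalent to $|v|\equiv j\pmod n$. Goodness is first-order: it says that exactly one $\gamma_j$ holds at each node, that $\gamma_0$ holds at the root, and that the index increases by $1$ modulo $n$ along each edge.

If the symmetric difference $Y\triangle P$ is a selection, then $Y$ is good. Indeed, $n$ consecutive ancestors meet at most two blocks. So $R(Y,v)$ differs from $|v|-D$ in at most two places, and from every other $j-D$ in at least four.

In $\theta$, replace each atom $|z|\equiv j\pmod n$ by $\gamma_j(Y,z)$. Replace each atom $z\in X$ by the exclusive or of "$z\in Y$" and "$\gamma_j(Y,z)$ for some $j\in D$". Conjoin "$Y$ is good", and call the result $\theta'(Y,x)$. It lies in $\mathrm{BFO}_{\rm step}$.

For good $Y$ we have $\theta'(Y,x)=\theta(Y\triangle P,x)$ by construction. For all other $Y$, both sides are $0$. Since $Y\mapsto Y\triangle P$ is a bijection on sets of nodes, $r=\exists Y\forall x\,\theta'(Y,x)$. ∎

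## References

1. J. Berstel, C. Reutenauer. Recognizable formal power series on trees. *Theoret. Comput. Sci.* 18 (1982), 115–148.
2. B. Bollig, P. Gastin, B. Monmege, M. Zeitoun. Pebble weighted automata and transitive closure logics. *ICALP 2010.* Journal version: Pebble weighted automata and weighted logics, *ACM Trans. Comput. Log.* 15 (2014).
3. B. Courcelle, J. A. Makowsky, U. Rotics. On the fixed parameter complexity of graph enumeration problems definable in monadic second-order logic. *Discrete Appl. Math.* 108 (2001), 23–52.
4. J. Doner. Tree acceptors and some of their applications. *J. Comput. System Sci.* 4 (1970), 406–451.
5. M. Droste, P. Gastin. Weighted automata and weighted logics. *Theoret. Comput. Sci.* 380 (2007), 69–86.
6. M. Droste, H. Vogler. Weighted tree automata and weighted logics. *Theoret. Comput. Sci.* 366 (2006), 228–247.
7. Z. Fülöp, H. Vogler. Characterizing weighted MSO for trees by branching transitive closure logics. *Theoret. Comput. Sci.* 594 (2015), 82–105. Section numbers and lemma counts refer to arXiv:1208.5317.
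8. N. Labai, J. A. Makowsky. Weighted automata and monadic second order logic. *GandALF 2013*; arXiv:1307.4472.
9. A. Potthoff. *Logische Klassifizierung regulärer Baumsprachen.* Dissertation, Universität Kiel, 1994.
10. J. W. Thatcher, J. B. Wright. Generalized finite automata theory with an application to a decision problem of second-order logic. *Math. Systems Theory* 2 (1968), 57–81.
11. W. Thomas. Classifying regular events in symbolic logic. *J. Comput. System Sci.* 25 (1982), 360–376.
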